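# On-Line Learning with Restricted Training Sets: Nonlinear Rules, General Presentation Orders and Sharp Finite-Size Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dynamics of on-line learning in a perceptron with $N$ binary inputs and $\alpha N$ training examples, for every bounded smooth learning rule and a broad class of noisy teachers. The examples may be drawn with replacement, reshuffled, cycled, or shown in any other data-independent order with boundedly many repetitions per $N$ steps. The order enters the solution only through the law of the times at which a single example is shown. We prove that on bounded time intervals the finite network deviates from the solution by $O(N^{-1/2})$ in root mean square, and that this rate cannot be improved. For convex losses with weight decay and a stable learning rate, convergence is uniform over all times.

## 1 Introduction

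When the size of a training set is proportional to the number of weights, examples recur during learning and their local fields cease to be Gaussian. Rae, Sollich and Coolen [1] calculated these fields exactly for Hebbian learning, with examples drawn with replacement and $N\to\infty$. Their method needs an explicit formula for the weights, which other rules do not provide.

Other rules were subsequently treated, non-rigorously, by dynamical replica theory [2], generating functionals [3] and the cavity method [4]. Proofs exist for gradient flow and for algorithms that make a fixed number of large-batch steps [5, 6, 7]. The finite-size bounds available for such algorithms [8, 9] deteriorate with the number of steps, whereas on-line learning takes of order $N$ steps. Least squares can be handled by random matrix methods, both with replacement [10] and for certain shuffled orders [11].

The strongest result we know for nonlinear on-line rules is due to Fan and Wang [12]. They prove convergence to a mean-field process driven by Poisson jumps. Their theorem concerns independent sampling at each step, teachers whose output is a smooth function of their field, and bounded times. It gives no rate of convergence.

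We go beyond this in three respects, while allowing the discontinuous teachers of [1].

* One set of closed equations, (13) and (14), describes nonlinear learning for general presentation orders, including cyclic presentation and random reshuffling.
* The error at finite $N$ has the optimal order $N^{-1/2}$, with no logarithmic factor and no convexity assumption (Results 1 and 2). To our knowledge this is new for nonlinear rules even under sampling with replacement.
* For convex losses with weight decay and a stable learning rate, the equations are valid uniformly in time (Result 3).

The proof makes the cavity picture of [4] quantitative. Unlike [5, 12], it uses neither time discretization nor message passing.

## 2 Definitions and Exact Microscopic Identities

The training set consists of $p=\alpha N$ independent pairs $(\xi^\mu,T^\mu)$. Each $\xi^\mu$ is uniform on $\{-1,1\}^N$, and $T^\mu=\pm1$ obeys

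$$P(T^\mu|\xi^\mu)=\tfrac12[1+T^\mu\tau(y^\mu)],\qquad y^\mu=B\cdot\xi^\mu,\qquad |B|=1 .$$

Fix a constant $L$. We assume that $\tau:\mathbb R\to[-1,1]$ has total variation at most $L$. This admits noiseless teachers, output noise, Gaussian weight noise and reversed wedges. The teacher $B$ and the initial student $J(0)$ are deterministic, with components bounded by $L/\sqrt N$. Put $Q_0=|J(0)|^2$ and $R_0=B\cdot J(0)$.

We use continuous time, with on average $N$ updates per unit time. Example $\mu$ is shown at a random set of times $S_\mu$, its *clock*. The clocks are independent of each other and of the data, and for every interval $I$

$$\sum_\mu \mathbb E\,|S_\mu\cap I|=N|I|. \tag{1}$$

Almost surely, no two clocks tick together. We allow two types of schedule:

* **(P)** The clocks are Poisson processes of rate $1/\alpha$. This is sampling with replacement.
* **(B)** The clocks have arbitrary, possibly different, laws, and each ticks at most $L$ times in any unit interval.

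Random reshuffling is of type (B): each clock ticks at one independent uniform time in each pass $[j\alpha,(j+1)\alpha)$. So is any prescribed sequence of examples with boundedly many repetitions in $N$ consecutive steps, for instance a cyclic one. To realize it, perform step $\ell$ at an independent uniform time in $[\ell/N,(\ell+1)/N)$.

We write $\Lambda=p^{-1}\sum_\mu{\rm Law}(S_\mu)$ for the law of a typical clock. For replacement, reshuffling and cycling, $\Lambda$ does not depend on $N$.

The student fields are $x^\mu_t=J(t)\cdot\xi^\mu$, with $J$ left-continuous. The learning rule is

$$\dot J=-\gamma J\ \text{ between ticks},\qquad J(r+)=J(r)+\frac1N\,\xi^\mu\,G_r(x_r^\mu,T^\mu)\ \text{ for } r\in S_\mu . \tag{2}$$

Here $\gamma\ge0$, and $G_t(x,T)$ is measurable in $t$ with $|\partial_x^jG|\le L$ for $0\le j\le5$. Examples are the Hebbian rule $\eta T$, the logistic rule $\eta T/(1+e^{Tx})$, and the non-convex rule $\eta(T-\tanh x)/\cosh^2x$. The learning rate $\eta$ may depend on time.

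Until Section 6 all times lie in a fixed interval $[0,t_*]$, and $n_\mu=|S_\mu\cap[0,t_*]|$. Constants $c$ depend only on $\alpha,\gamma,L,t_*$ and on the order of any moment being taken. We assume that $N$ exceeds such a constant.

The vector $e^{\gamma t}J(t)$ obeys (2) without decay, with the rule $e^{\gamma t}G_t(e^{-\gamma t}x,T)$. After enlarging $L$ we may therefore **set $\gamma=0$ in all finite-time proofs**.

Let $w=\sqrt NJ$ and $a_\mu=\xi^\mu/\sqrt N$, so that $|a_\mu|=1$. For an update at time $r$ with example $\mu=\mu(r)$, write

$$a_r=a_\mu,\qquad g_r=G_r(x_r^\mu,T^\mu),\qquad d_r=\partial_xG_r(x_r^\mu,T^\mu).$$

The update is then $w\to w+a_rg_r$. Small perturbations are propagated by the time-ordered product

$$\Phi(t,s)=\prod_{s<r<t}(I+d_ra_ra_r^{\sf T}).$$

We define

$$R_N(t)=B\cdot J(t),\qquad Q_N(t,s)=J(t)\cdot J(s),\qquad K_N(t,s)=\tfrac1N{\rm tr}\,\Phi(t,s),$$

and write $\Theta_N=(R_N,Q_N,K_N)$ and $k^\mu(t,s)=a_\mu\cdot\Phi(t,s)a_\mu$. Adding up the increments gives, for $s\le t$, the exact identities

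$$R_N(t)=R_0+\frac1N\sum_{r<t}g_r\,y^{\mu(r)}, \tag{3a}$$

$$Q_N(t,s)=Q_0+\frac1N\sum_{r<s}\big(2g_rx_r^{\mu(r)}+g_r^2\big)+\frac1N\sum_{s\le r<t}g_r\,x_s^{\mu(r)}, \tag{3b}$$

$$K_N(t,s)=1+\frac1N\sum_{s<r<t}d_r\,k^{\mu(r)}(r,s). \tag{3c}$$

Each summand concerns a single example. To close these equations we must therefore understand one example at a time.

## 3 Removing One Example

For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ the operator norm. Let $X_A$ have rows $a_\mu$, $\mu\in A$, and let $X$ be the full matrix. Let $\Omega$ be the event that every nonempty set $A$ of examples satisfies

$$\|X_AX_A^{\sf T}-I\|\le c_0\Big(\sqrt{\tfrac{|A|}N\log\tfrac{ep}{|A|}}+N^{-1/4}\Big). \tag{4}$$

On $\Omega$ we have $\|X\|\le c$. For suitable $c_0$, the probability of $\Omega^c$ decays faster than any power of $N$ (Appendix A).

Distinguish an example $\mu$, and put $S=S_\mu$, $n=n_\mu$ and $a=a_\mu$. We write $Z=\mathcal O(\omega)$ if, for every $q\geq1$,

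$$\mathbb E\big[|Z|^q1_\Omega\,\big|\,S\big]^{1/q}\le c\,e^{cn}\,\omega .$$

The bound must be uniform in any times appearing in $Z$, and these times may depend on $S$. Such estimates can be multiplied, by Hölder's inequality, and summed over $S$. They can also be averaged over $S$, since $n$ has all exponential moments. If no example is distinguished, we drop the conditioning and put $n=0$.

Appendix A proves three stability properties.

**(S1)** Let a vector or matrix $V$ with $N$ rows evolve from time $s$ by

$$V\to V+a_r(\delta_r\,a_r^{\sf T}V+b_r),\qquad|\delta_r|\le L . \tag{5}$$

The quantities $V(s),\delta_r,b_r$ may depend on all the data and on $S$, but not on the future of the other clocks. If $|V(s)|^2+\sum_r|b_r|^2=\mathcal O(\omega)$, then

$$\sup_t|V(t)|^2+\sum_r|a_r^{\sf T}V(r)|^2=\mathcal O(\omega).$$

**(S2)** With no example distinguished, $\sum_{r>s}|\Phi(r,s)^{\sf T}a_r|^4=\mathcal O(N)$.

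**(S3)** With no example distinguished, $|K_N(t,s)|+|J(t)|\le M+\mathcal O(N^{-1/2})$ for a constant $M$.

In particular, (S1) gives $|w|=\mathcal O(\sqrt N)$, $|\Phi|=\mathcal O(\sqrt N)$ and $k^\mu=\mathcal O(1)$. All three properties also hold when some examples are deleted, with (4) imposed only on the remaining ones.

A prime will denote the system from which $\mu$ has been deleted. That system and its event $\Omega'\supset\Omega$ are independent of $(\xi^\mu,T^\mu,S)$. The *cavity field* is $h^\mu_t=a\cdot w'(t)$.

**The field.** The difference $u=w-w'$ obeys (5). For $r\notin S$, $\delta_r$ is a divided difference of $G$ and $b_r=0$. For $r\in S$, we have $\delta_r=0$ and $b_r=g_r$. Hence

$$\sup_t|w(t)-w'(t)|=\mathcal O(1). \tag{6}$$

We next average over $a$ with the primed system fixed. Khinchin's inequality bounds the $L^q$ norm of $a\cdot v$ by $c|v|/\sqrt N$. Together with Minkowski's inequality and (S2), this gives

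$$\sum_{r\notin S,\,r>s}\big(a_r\cdot\Phi'(r,s)a\big)^4=\mathcal O(N^{-1}). \tag{7}$$

Likewise, the centred quadratic form $a\cdot\Phi'a-N^{-1}{\rm tr}\,\Phi'$ in independent signs has $L^q$ norm at most $c|\Phi'|/N$. Thus

$$a\cdot\Phi'(t,s)a=K'_N(t,s)+\mathcal O(N^{-1/2}). \tag{8}$$

The linear approximation to $u$ is

$$\tilde u(t)=\sum_{s\in S,\,s<t}\Phi'(t,s)\,a\,g_s .$$

By (7), $\sum_{r\notin S}(a_r\cdot\tilde u(r))^4=\mathcal O(N^{-1})$. The remainder $e=u-\tilde u$ does not change at times in $S$. At any other update, with $x'=a_r\cdot w'(r)$, it changes by $a_r$ times

$$\big[G(x'+a_r\cdot u)-G(x'+a_r\cdot\tilde u)\big]+\big[G(x'+a_r\cdot\tilde u)-G(x')-d'_r\,a_r\cdot\tilde u\big].$$

This has the form (5) with $|b_r|\le L(a_r\cdot\tilde u)^2$. By (S1),

$$|e|^2+\sum_r(a_r\cdot e(r))^2=\mathcal O(N^{-1}).$$

Taking the inner product of $w=w'+\tilde u+e$ with $a$ and using (8), we obtain

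$$x^\mu_t=h^\mu_t+\sum_{r\in S,\,r<t}K_N'(t,r)\,g_r+\mathcal O(N^{-1/2}). \tag{9}$$

The same bounds on $\tilde u$ and $e$ give

$$\sum_{r\notin S}(d_r-d_r')^4\le L^4\sum_{r\notin S}(a_r\cdot u(r))^4=\mathcal O(N^{-1}). \tag{10}$$

**The response.** Let $\Psi$ be the product $\Phi$ with the factors at times in $S$ omitted. Then $D=\Psi-\Phi'$ obeys (5) at times $r\notin S$, with $\delta_r=d_r$ and

$$b_r=(d_r-d'_r)\,a_r^{\sf T}\Phi'(r,s).$$

By Cauchy–Schwarz, (10) and (S2) give $\sum|b_r|^2=\mathcal O(1)$, while (10) and (7) give $\sum(b_ra)^2=\mathcal O(N^{-1})$. Applying (S1) to $D$ and to $Da$ yields

$$|D|=\mathcal O(1),\qquad|Da|=\mathcal O(N^{-1/2}).$$

The omitted factors are restored by the identity

$$\Phi(t,s)=\Psi(t,s)+\sum_{r\in S,\,s<r<t}d_r\,\Psi(t,r)\,aa^{\sf T}\,\Phi(r,s).$$

Multiplying by $a$ on both sides and using (8), we find

$$k^\mu(t,s)=K'_N(t,s)+\sum_{r\in S,\,s<r<t}K'_N(t,r)\,d_r\,k^\mu(r,s)+\mathcal O(N^{-1/2}). \tag{11}$$

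Now take the trace of the same identity. Each term of the sum contributes at most $L|\Psi a||\Phi|=\mathcal O(\sqrt N)$, and $|{\rm tr}\,D|\le\sqrt N|D|$. Hence $K_N-K_N'=\mathcal O(N^{-1/2})$. Using (6) for the overlaps, we conclude that

$$\Theta_N-\Theta'_N=\mathcal O(N^{-1/2}). \tag{12}$$

## 4 Scalar Observables

Call a triple $\Theta=(R,Q,K)$ of bounded measurable deterministic functions a *kernel* if there are centred jointly Gaussian variables $y,(h_t)$ with

$$\langle y^2\rangle=1,\qquad\langle yh_t\rangle=R(t),\qquad\langle h_th_s\rangle=Q(t,s).$$

Given these variables, draw $T=\pm1$ with mean $\tau(y)$. Independently, draw a clock $S$ from $\Lambda$. Guided by (9) and (11), define the *single-example process*

$$x_t=h_t+\sum_{r\in S,\,r<t}K(t,r)g_r,\qquad k(t,s)=K(t,s)+\sum_{r\in S,\,s<r<t}K(t,r)\,d_r\,k(r,s), \tag{13}$$

where $g_r=G_r(x_r,T)$ and $d_r=\partial_xG_r(x_r,T)$. These are finite, explicit recursions. We write $\langle\cdots\rangle$ for averages over this process.

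With the weight decay restored, the counterparts of (3) are

$$R(t)=e^{-\gamma t}R_0+\alpha\Big\langle\sum_{r\in S,\,r<t}e^{-\gamma(t-r)}g_r\,y\Big\rangle, \tag{14a}$$

$$Q(t,s)=e^{-\gamma(t+s)}Q_0+\alpha\Big\langle\sum_{r\in S,\,r<s}e^{-\gamma(t+s-2r)}(2g_rx_r+g_r^2)+\sum_{r\in S,\,s\le r<t}e^{-\gamma(t-r)}g_rx_s\Big\rangle, \tag{14b}$$

$$K(t,s)=e^{-\gamma(t-s)}+\alpha\Big\langle\sum_{r\in S,\,s<r<t}e^{-\gamma(t-r)}d_r\,k(r,s)\Big\rangle. \tag{14c}$$

The exponentials arise by undoing the substitution of Section 2 and including a factor $e^{-\gamma(t-s)}$ in $K$ and $k$. We abbreviate (14) as $\Theta=\mathcal M\Theta$ and return to $\gamma=0$.

For a possibly random triple $A$, let $[A]_t$ be the supremum of $\mathbb E[A^2|\Omega]^{1/2}$ over its three components and all time arguments up to $t$. We will show that, for **every** kernel $\Theta$,

$$[\Theta_N-\mathcal M\Theta]_t^2\le\frac cN+c\int_0^t[\Theta_N-\Theta]_r^2\,dr . \tag{15}$$

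Here $c$ may also depend on a bound for $|\Theta|$.

Put $\epsilon(r)=[\Theta_N-\Theta]_r+N^{-1/2}$. Each identity in (3) has the form

$$\text{constant}+\frac1N\sum_\mu\sum_{r\in S_\mu,\,r<t}\varphi^\mu_r,$$

where $\varphi^\mu_r$ involves only times up to $r$. Call an error $\mathcal E^\mu_r$ in a summand *acceptable* if

$$\mathbb E\big[(\mathcal E^\mu_r)^21_\Omega\,\big|\,S_\mu\big]\le ce^{cn_\mu}\epsilon(r)^2. \tag{16}$$

By Cauchy–Schwarz, acceptable errors add up to an error whose mean square on $\Omega$ is at most

$$\frac{cp}{N^2}\sum_\mu\mathbb E\sum_{r\in S_\mu,\,r<t}n_\mu e^{cn_\mu}\epsilon(r)^2\le c\int_0^t\epsilon(r)^2dr .$$

For type (B), the last step uses (1) and the bound on $n_\mu$. For type (P), it uses the fact that conditioning a Poisson process to tick at $r$ simply adds that tick.

By (12), each entry of $\Theta'_N-\Theta$ at fixed times up to $r$ has mean square at most $c\epsilon(r)^2$ on $\Omega$. The same holds on $\Omega'$, since $\Omega'\setminus\Omega$ has negligible probability and $\Theta_N'$ has bounded moments on $\Omega'$. Because the primed system is independent of $S_\mu$, the bound also holds conditionally at times taken from $S_\mu$.

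We now prove (15) in three steps.

**Step 1: replacing the response.** Run (13) with the deterministic $K$ and the actual $S_\mu,T^\mu,y^\mu,h^\mu$. Denote the outputs by $\hat x,\hat k$, and the resulting summand by $\hat\varphi^\mu_r$. Let $h$ be the vector of cavity fields at the at most $n+1$ times involved. Let $\Delta$ be the sum of $|K'_N-K|$ over pairs of these times.

By (S3), we may truncate $K_N'$ in (9) and (11) at the level $\max(M,\sup|K|)$, at a cost $\mathcal O(N^{-1/2})$. Subtracting (13) and iterating over the at most $n$ ticks gives

$$|x^\mu-\hat x|+|k^\mu-\hat k|\le ce^{cn}\Delta+\mathcal O(N^{-1/2}).$$

Here we used the Lipschitz bounds on $G$ and $\partial_xG$, and $|\hat k|\le ce^{cn}$. Consequently

$$|\varphi_r^\mu-\hat\varphi_r^\mu|\le ce^{cn}(1+|y^\mu|+|h|)\,\Delta+\mathcal O(N^{-1/2}).$$

The factor $\Delta$ does not depend on $\xi^\mu$. The root mean square of $h_t^\mu$ over $\xi^\mu$ is $|J'(t)|\le M+\mathcal O(N^{-1/2})$. This error is therefore acceptable.

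We also need derivative bounds. A derivative of $\hat x$ or $\hat k$ with respect to $h$ satisfies a triangular linear recursion with bounded coefficients, whose source is a polynomial in derivatives already bounded. By induction on the order, $\hat\varphi^\mu_r$ and its derivatives in $(y,h)$ up to order four are bounded by $ce^{cn}(1+|y|+|h|)$.

**Step 2: self-averaging.** We use a second-moment device from the theory of algorithmic stability [13]. Let $\mathbb E_\mu$ average over $(\xi^\mu,T^\mu,S_\mu)$ only, and put

$$Z_\mu=(1-\mathbb E_\mu)\sum_{r\in S_\mu,\,r<t}\hat\varphi_r^\mu .$$

For $\nu\ne\mu$, let $Z_\mu^\nu$ be the same quantity with example $\nu$ also deleted. It does not depend on example $\nu$, and $\mathbb E_\mu Z_\mu=\mathbb E_\mu Z_\mu^\nu=0$. Hence

$$\mathbb E\,Z_\mu Z_\nu=\mathbb E\,(Z_\mu-Z_\mu^\nu)(Z_\nu-Z_\nu^\mu).$$

By (6), applied in the primed system, deleting $\nu$ changes $w'$ by a vector of length $\mathcal O(1)$. That vector is independent of $\xi^\mu$, so $h^\mu$ changes by $\mathcal O(N^{-1/2})$.

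The derivative bounds now give $\mathbb E(Z_\mu-Z_\mu^\nu)^2\le c/N$ and $\mathbb EZ_\mu^2\le c$. The event $\Omega^c$ is negligible here, because always $|w|\le|w(0)|+L\sum_\nu n_\nu$. It follows that

$$\mathbb E\Big(\frac1N\sum_\mu Z_\mu\Big)^2\le \frac cN .$$

**Step 3: Gaussian fields.** It remains to evaluate the averages $\mathbb E_\mu$. Fix $S_\mu$ and the primed system. By Appendix B, we may replace $(y^\mu,h)$ by a Gaussian vector with covariances $R'_N,Q'_N$. The error in the average of $\hat\varphi^\mu_r$ is $\mathcal O(N^{-1/2})$.

Next we change these covariances to $R,Q$. Write $h=Ry+h^\perp$, where $h^\perp$ is independent of $y$ and has covariance $\Sigma=Q-RR^{\sf T}$. Interpolate $R$ and $\Sigma$ linearly between their two values. For a function $F(y,h,T)$, Gaussian integration by parts shows that its average changes at the rate

$$\Big\langle y\,\delta R\cdot\nabla_hF+\tfrac12{\rm tr}(\delta\Sigma\,\nabla_h^2F)\Big\rangle .$$

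No derivative of $\tau$ appears. By (S3), the total change is at most $ce^{cn}\sum|\Theta_N'-\Theta|+\mathcal O(N^{-1/2})$, where the sum runs over the times involved.

Both errors satisfy (16), even with $\Omega'$ in place of $\Omega$. By Jensen's inequality, averaging over $S_\mu$ preserves the bound on their total. Finally, $N^{-1}\sum_\mu$ of the average over $S_\mu$ equals $\alpha$ times the average over $\Lambda$. What remains is exactly $\mathcal M\Theta$, and (15) is proved.

**Closing the equations.** The conditional mean $\bar\Theta_N=\mathbb E[\Theta_N|\Omega]$ is a kernel, because averages of Gram matrices are positive semidefinite. It is bounded uniformly in $N$. A mean minimizes the mean square deviation, so

$$[\Theta_N-\bar\Theta_N]_t\le[\Theta_N-\mathcal M\bar\Theta_N]_t .$$

Inequality (15) and Gronwall's lemma then give

$$[\Theta_N-\bar\Theta_N]_{t_*}+\sup|\bar\Theta_N-\mathcal M\bar\Theta_N|\le cN^{-1/2}.$$

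Now form a *doubled system* with $2N$ inputs and $2p$ examples. Use the teacher $(B,B)/\sqrt2$, the initial student $(J(0),J(0))/\sqrt2$, and each clock law twice. This preserves $\alpha,L,\Lambda,Q_0,R_0$, and hence $\mathcal M$.

Apply (15) to the doubled system with $\Theta=\bar\Theta_N$. The last display and Gronwall's lemma give

$$\sup|\bar\Theta_{2N}-\bar\Theta_N|\le cN^{-1/2}.$$

Repeated doubling therefore produces a uniformly convergent sequence of kernels. Its limit $\Theta$ is a kernel, and $[\Theta_{2^jN}-\Theta]_{t_*}\le c(2^jN)^{-1/2}$ for all $j\ge0$.

Inserting this limit into (15) and letting $j\to\infty$ shows that $\Theta=\mathcal M\Theta$. Conversely, by (15) and Gronwall's lemma, any kernel that solves (14) is the limit of the doubled systems. We have established:

> **Result 1.** Under the assumptions of Section 2, equations (13) and (14) have exactly one solution among kernels on $[0,t_*]$. There are $c$ and $N_0$, depending only on $\alpha,\gamma,L,t_*$, such that for $N\ge N_0$ and all $s,t\le t_*$,
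> $$\mathbb E\big[B\cdot J(t)-R(t)\big]^2+\mathbb E\big[J(t)\cdot J(s)-Q(t,s)\big]^2\le\frac cN. \tag{17}$$

The generalization error follows. Suppose $Q(t,t)-R(t)^2\ge v>0$. Then the probability that the student and the clean teacher disagree on a fresh input equals

$$E_{\rm g}=\frac1\pi\arccos\frac{R(t)}{\sqrt{Q(t,t)}}$$

up to a root mean square error $c_vN^{-1/2}$. Indeed, the right-hand side is bounded and locally Lipschitz in $(R,Q)$. Outside an event of probability $c_v/N$ we have $Q_N-R_N^2\geq v/2$. There the bivariate Berry–Esseen theorem for convex sets [14] bounds the effect of binary test inputs by $c_v\sum_i(|J_i|^3+(1+|J|)^3|B_i|^3)$. This is $\mathcal O(N^{-1/2})$ by (B1) below.

## 5 Joint Field Distribution

Let $f(x,y,T)$ and its derivatives in $(x,y)$ up to order four be bounded by one. Steps 1–3 apply to the sum of $f(x_t^\mu,y^\mu,T^\mu)$ over $\mu$, which now has one summand per example. Its mean square error is therefore at most $c\epsilon(t)^2$. Taking $\Theta$ to be the solution of (14), for which $\epsilon(t)^2\le c/N$, we obtain:

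> **Result 2.** In the setting of Result 1, for every such $f$ and every $t\le t_*$,
> $$\mathbb E\Big[\frac1p\sum_\mu f(x^\mu_t,y^\mu,T^\mu)-\big\langle f(x_t,y,T)\big\rangle\Big]^2\le\frac cN. \tag{18}$$

For the training error $E_{\rm tr}$, bound the step function above and below by smooth functions that vary over a width $\kappa\le1$. Up to a root mean square error $c\kappa^{-4}N^{-1/2}$, this gives

$$P(Tx_t\le-\kappa)\le E_{\rm tr}\le P(Tx_t<\kappa).$$

Thus, for fixed $\Lambda,Q_0,R_0$, the training error converges to $P(Tx_t<0)$ whenever $P(x_t=0)=0$.

This condition is automatic if $Q(t,t)>0$ and $G$ is real analytic in $x$, as it is in our three examples. For fixed $S$ and $T$, the field $x_t$ is then an analytic function of a Gaussian vector. It is non-constant, because $x_t-h_t$ is bounded. Its zero set therefore has probability zero.

**The rate is optimal.** Take the Hebbian rule with any of our schedules. Given the clocks, $R_N(t)$ is a constant plus a sum of independent terms $y^\mu T^\mu$. The coefficient of each is at least $\eta e^{-\gamma t}|S_\mu\cap[0,t)|/N$. Using $n^2\ge n$ and (1), we find

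$${\rm Var}\,R_N(t)\ge\frac{\eta^2te^{-2\gamma t}}N\,{\rm Var}(y^\mu T^\mu).$$

Moreover, ${\rm Var}(y^\mu T^\mu)\ge1-(\mathbb E|y^\mu|)^2\to1-2/\pi$. Hence no deterministic prediction can improve the order of (17). The same is true of (18), as one sees by taking $f$ to be a non-constant function of $y$ alone.

## 6 Long Times and Comparison of Presentation Orders

Suppose now that $\gamma>0$ and $-2\le\partial_xG\le0$. This describes gradient descent on a convex loss with a stable learning rate, such as the logistic rule with $\eta\le8$.

The Jacobian $I+d_ra_ra_r^{\sf T}$ of each update then has norm at most one. Two students trained with the same data and clocks therefore approach each other at rate at least $\gamma$. Also,

$$|J(t)|\le|J(0)|+L\|X\|\Big[\frac1N\sum_\mu\Big(\sum_{r\in S_\mu,\,r<t}e^{-\gamma(t-r)}\Big)^2\Big]^{1/2},$$

so all moments of $|J(t)|$ are bounded uniformly in $t$ and $N$.

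Fix a duration $\sigma$ and a time $t>\sigma$. Start a second student $\tilde J$ from zero at time $t-\sigma$. Then $|J(t)-\tilde J(t)|\le e^{-\gamma\sigma}|J(t-\sigma)|$.

Let $A_N$ be $R_N(t)$, $Q_N(t,t)$ or the empirical average in (18), and let $A$ be its predicted value. Let $\tilde A_N$ and $\tilde A$ be the corresponding quantities for the second student. We have three bounds in root mean square.

1. $|A_N-\tilde A_N|\le ce^{-\gamma\sigma}$, with $c$ independent of $t,\sigma,N$. For the field average, use $p^{-1}\sum_\mu|\xi^\mu\cdot(J-\tilde J)|\le\alpha^{-1/2}\|X\||J-\tilde J|$.
2. $|\tilde A_N-\tilde A|\le c(\sigma)N^{-1/2}$. The time-shifted clocks and rule satisfy our assumptions, so Results 1 and 2 apply with horizon $\sigma$.
3. $|A-\tilde A|\le ce^{-\gamma\sigma}$. This follows by applying the first bound to the doubled systems and letting $j\to\infty$ at fixed $t$.

Adding these gives $|A_N-A|\le2ce^{-\gamma\sigma}+c(\sigma)N^{-1/2}$. Times $t\le\sigma$ are covered directly by Results 1 and 2. Letting first $N$ and then $\sigma$ tend to infinity proves:

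> **Result 3.** If $\gamma>0$ and $-2\le\partial_xG\le0$, then each of these observables satisfies
> $$\sup_{t\ge0}\ \mathbb E\,[A_N(t)-A(t)]^2\to0\qquad(N\to\infty).$$
> The convergence is uniform over all schedules, rules and teachers with given $\alpha,\gamma,L$.

We finally illustrate how the order matters. During the first pass of a cyclic or reshuffled schedule, $x_r=h_r$ at every update. Equations (14a) and (14b) at equal times then reduce to the classical equations for an infinite training set. During pass $j$, an example being shown carries exactly $j-1$ memory terms. With replacement, their number is Poisson distributed.

For the Hebbian rule the solution is explicit for every schedule. Here $d_r=0$, so $K(t,s)=e^{-\gamma(t-s)}$. Put

$$\rho=\langle y\tau(y)\rangle,\qquad\Gamma_t=\eta\sum_{r\in S,\,r<t}e^{-\gamma(t-r)}.$$

Given $S$, the mean of $g_rx_r$ is $\eta\rho R(r)+\eta\Gamma_r$. Furthermore,

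$$\sum_{r\in S,\,r<t}e^{-2\gamma(t-r)}(2\eta\Gamma_r+\eta^2)=\Gamma_t^2 .$$

Equations (13) and (14) therefore give $x_t=h_t+T\Gamma_t$, with

$$R(t)=e^{-\gamma t}R_0+\frac{\eta\rho}\gamma(1-e^{-\gamma t}),\qquad Q(t,t)-R(t)^2=e^{-2\gamma t}(Q_0-R_0^2)+\alpha\langle\Gamma_t^2\rangle. \tag{19}$$

For Poisson clocks,

$$\log\langle e^{-i\hat x\Gamma_t}\rangle=\frac1\alpha\int_0^t\big[\exp(-i\eta\hat xe^{-\gamma(t-s)})-1\big]ds .$$

This is the function $\chi(\hat x)$ of [1], and we recover the main formula of that paper.

For other orders, take $\rho>0$, evaluate (19) at the end of a pass, and let the number of passes diverge. Then

$$\Gamma=\eta\sum_{j\ge0}e^{-\gamma(j\alpha+U_j)},$$

with each $U_j$ uniform on $[0,\alpha]$. The $U_j$ are equal for cycling and independent for reshuffling. Summing the geometric series, with $\zeta=\gamma\alpha/2$, gives

$$\alpha\rho^2\tan^2(\pi E_{\rm g})=\begin{cases}1+\zeta&\text{(replacement)}\\ \zeta\coth\zeta&\text{(cycling)}\\ 1+\zeta-\tanh\zeta&\text{(reshuffling).}\end{cases} \tag{20}$$

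The successive differences are $1-2\zeta/(e^{2\zeta}-1)$ and $(1-\tanh\zeta)(\zeta\coth\zeta-1)$, and both are positive. At these times reshuffling thus generalizes strictly better than cycling, and cycling strictly better than replacement.

## 7 Discussion

The Hebbian solution of [1] is the simplest case of (13): a student field is a Gaussian cavity field plus one memory term for each earlier presentation of the example. We have proved this for nonlinear rules and general presentation orders, with the optimal finite-size error. Existence, uniqueness and self-averaging all followed from the single inequality (15).

Several limitations remain. The rule must be bounded and smooth in the student field, which excludes the perceptron, AdaTron and Adaline rules. For independent sampling, the limit theorem of [12] is broader than ours in other directions: it allows several hidden units, mini-batches, general input entries, and rules of linear growth with only two derivatives. Our schedules cannot depend on the data. Finally, Result 3 has no explicit rate, and we have not shown that the rate $N^{-1/2}$ persists uniformly in time.

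## Appendix A: Stability of the Dynamics

**The event $\Omega$.** For a fixed set $A$, the standard bound for matrices with independent sub-Gaussian isotropic rows [15, Theorem 5.39 and Remark 5.40] states that

$$\|X_AX_A^{\sf T}-I\|\le\max(\delta,\delta^2),\qquad\delta=(c\sqrt{|A|}+\lambda)/\sqrt N,$$

with probability at least $1-2e^{-\lambda^2/c}$. Choose $\lambda^2=c|A|\log(ep/|A|)+\sqrt N$. There are at most $(ep/\ell)^\ell$ sets of size $\ell$, so a union bound gives (4) with $P(\Omega^c)\le2pe^{-\sqrt N/c}$.

We now work on $\Omega$. Nothing below is affected by deleting examples. For the recursion (5), define

$$Y_t=|V(s)|^2+\sum_{s<r\le t}\big(|a_r^{\sf T}V(r)|^2+|b_r|^2\big).$$

Expanding the square in each update shows that $|V(t+)|^2\le cY_t$. It therefore suffices to bound $Y$.

**Type (B).** Here all $n_\mu$ are bounded by a constant $\bar n$. Consider a window of at most $\varepsilon N$ consecutive updates, with starting value $V_{\rm in}$. The rows $z_r=a_r^{\sf T}V(r)$ obey

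$$z_r=a_r^{\sf T}V_{\rm in}+\sum_{r'<r}(a_r\cdot a_{r'})(\delta_{r'}z_{r'}+b_{r'}).$$

Split the strictly triangular matrix $(a_r\cdot a_{r'})_{r'<r}$ as $E_0+E_1$, where $E_0$ contains the pairs of updates that use the same example.

After reordering, $E_0$ consists of strictly triangular blocks of size at most $\bar n$. Hence $\|(I-E_0\,{\rm diag}\,\delta)^{-1}\|\le c$, independently of $\varepsilon$.

To bound $E_1$, bisect the window repeatedly, and assign each pair $(r,r')$ to the level at which it is first separated. The matrix at one level is block diagonal. Each block is a submatrix of some $X_AX_A^{\sf T}-I$, with rows and columns repeated at most $\bar n$ times, where $|A|$ is at most the block length. Summing (4) over the levels gives

$$\|E_1\|\le c\big(\sqrt{\varepsilon\log(1/\varepsilon)}+N^{-1/4}\log N\big).$$

For a small constant $\varepsilon$ and large $N$, a Neumann series now yields

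$$\sum|z_r|^2\le c\Big(|V_{\rm in}|^2+\sum|b_r|^2\Big)$$

within the window. A bounded number of windows covers all the updates, so (S1) holds pathwise. In particular $\|\Phi\|\le c$, which gives (S2) and the bound on $K_N$ in (S3).

**Type (P).** Condition on the data and on the distinguished clock. Since $|a_r^{\sf T}V(r)|^2\le cY_{r-}$, the jump of $Y^q$ at time $r$ is, for integer $q$, at most

$$cY_{r-}^{q-1}|a_r^{\sf T}V(r)|^2+qY_{t_*}^{q-1}|b_r|^2 .$$

For the undistinguished clocks, the first term accumulates at the mean rate

$$c\,Y^{q-1}\alpha^{-1}\sum_\nu|a_\nu^{\sf T}V|^2\le cY^q .$$

At each of the $n$ distinguished ticks it is at most $cY^q_{r-}$. Gronwall's lemma gives

$$\mathbb EY_{t_*}^q\le ce^{cn}\,\mathbb E\Big[Y_{t_*}^{q-1}\Big(|V(s)|^2+\sum_r|b_r|^2\Big)\Big].$$

These moments are finite, because $Y_{t_*}\le c^m(|V(s)|^2+\sum|b_r|^2)$, where the number $m$ of updates has all exponential moments. Hölder's inequality now proves (S1).

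For (S2), let $W=\Phi\Phi^{\sf T}$. An update replaces ${\rm tr}\,W^q$ by

$${\rm tr}\,[W(I+\delta a_ra_r^{\sf T})]^q,\qquad\delta=2d_r+d_r^2 .$$

Every new term in the expansion is a bounded multiple of a product $\prod_j a_r\cdot W^{q_j}a_r$ with $\sum q_j=q$. By Jensen's inequality, each such product is at most $a_r\cdot W^qa_r$. Therefore

$${\rm tr}\,W(t+)^q\le cY_t^{(q)},\qquad Y_t^{(q)}=N+\sum_{s<r\le t}a_r\cdot W(r)^qa_r .$$

The mean growth rate of $Y^{(q)}$ is at most $c\,{\rm tr}\,W^q$, so $\mathbb EY^{(q)}_{t_*}\le cN$. Since $|\Phi^{\sf T}a_r|^{2q}\le a_r\cdot W^qa_r$, we obtain

$$\mathbb E\sum_r|\Phi(r,s)^{\sf T}a_r|^{2q}\le cN\qquad\text{for every }q.$$

Now apply $(\sum_r z_r)^q\le m^{q-1/2}(\sum_r z_r^{2q})^{1/2}$ to $z_r=|\Phi^{\sf T}a_r|^4$ and use Cauchy–Schwarz. This proves (S2).

The martingale part of $Y^{(1)}$ has quadratic variation $\sum_r|\Phi^{\sf T}a_r|^4=\mathcal O(N)$. By the Burkholder–Davis–Gundy inequality, its supremum is $\mathcal O(\sqrt N)$. Gronwall's lemma, applied pathwise, gives $Y^{(1)}\le cN+\mathcal O(\sqrt N)$. As $K_N^2\le|\Phi|^2/N\le cY^{(1)}/N$, the bound on $K_N$ in (S3) follows.

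Finally, for both types,

$$|J(t)|\le|J(0)|+L\|X\|\Big(\frac1N\sum_\mu n_\mu^2\Big)^{1/2}.$$

The independent sum $\sum n_\mu^2$ is within $\mathcal O(\sqrt N)$ of its mean, which is at most $cN$. This completes the proof of (S3).

## Appendix B: Gaussian Approximation of the Cavity Fields

**No weight is large.** We first show that, in the full system or one with examples deleted,

$$w_i(t)=\mathcal O(1)\qquad\text{uniformly in } i. \tag{B1}$$

Let $\hat w$ be an auxiliary student that leaves coordinate $i$ out when it computes its fields. Its update amplitudes depend only on the other input coordinates, the labels and the clocks. Thus

$$\hat w_i(t)=w_i(0)+N^{-1/2}\sum_\mu\xi_i^\mu C_\mu,\qquad|C_\mu|\le Ln_\mu,$$

where the $C_\mu$ are determined by those same variables.

Given those variables, the $\xi^\mu_i$ are independent, with means $\pi_\mu$. Each $\pi_\mu$ depends only on the data of example $\mu$, so the $\pi_\mu$ are themselves independent. With $\tilde y=y^\mu-B_i\xi_i^\mu$, Bayes' rule gives

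$$\mathbb E|\pi_\mu|=\tfrac12\,\mathbb E\,|\tau(\tilde y+B_i)-\tau(\tilde y-B_i)|\le cN^{-1/2}.$$

The inequality uses the bounded variation of $\tau$ and the Berry–Esseen estimate $P(\tilde y\in I)\le c(|I|+N^{-1/2})$.

Apply Hoeffding's inequality to $\sum(\xi_i^\mu-\pi_\mu)C_\mu$ and to $\sum|\pi_\mu|n_\mu$. Given the clocks, the $L^q$ norm of $\hat w_i(t)$ is then at most $c(1+N^{-1}\sum n_\mu^2)$.

The difference $w-\hat w$ obeys (5) with $b_r=\delta_r\,a_{r,i}\,\hat w_i(r)$. Hence

$$\sum_r b_r^2\le \frac{L^2}N\sum_r\hat w_i(r)^2=\mathcal O(1),$$

and (S1) proves (B1).

**Replacing signs by Gaussians.** Let $v_i\in\mathbb R^\ell$ be fixed vectors, and put $h=\sum\xi_iv_i$ and $y=\sum\xi_iB_i$. A superscript $\rm G$ means that the $\xi_i$ are replaced by independent standard Gaussians. The symbol $\Pi$ stands for any bound that is polynomial in $\ell$ and $\sum|v_i|^2$.

Suppose that $F$ and its derivatives up to order four are bounded by $1+|h|$. We claim that

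$$\big|\mathbb EF(h)\tau(y)-\mathbb EF(h^{\rm G})\tau(y^{\rm G})\big|\le\Pi\,N^{-1/2}\Big(1+N\sum_i|v_i|^4\Big). \tag{B2}$$

The covariance of $h$ is allowed to be degenerate. The proof uses the smoothing interpolation familiar from Stein's method [16].

A function of bounded variation is a constant plus a mixture, of finite total weight, of indicators of half-lines. It therefore suffices to treat $\tau(y)=1_{y<y_0}$. Closed half-lines and constants are handled in the same way.

Put $\bar v=\sum B_iv_i$ and change variables to

$$z=(h-\bar vy,\ y)=\sum_i\xi_iz_i,\qquad z_i=(v_i-\bar vB_i,\ B_i).$$

The two components of $z^{\rm G}$ are independent, and $\sum|z_i|^4\le\Pi(N^{-1}+\sum|v_i|^4)$.

For every interval $I$ we have

$$\mathbb E\,(1+|z|)1_{y\in I}\le\Pi\,(|I|+N^{-1/2}). \tag{B3}$$

To see this, use $|b\cdot\xi|\le e^{b\cdot\xi}+e^{-b\cdot\xi}$ for a unit vector $b$. Each exponential has mean at most $e^{1/2}$. Under the measure tilted by either one, the $\xi_i$ remain independent, with variances at least $\cosh^{-2}1$. The Berry–Esseen theorem for $y$ under these measures gives (B3).

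Let $H(z)=F(h)1_{y<y_0}$, and for $0\le\theta\le1$ define

$$H_\theta(z)=\mathbb EH(z+\sqrt\theta\,z^{\rm G}),\qquad\psi(\theta)=\mathbb EH_\theta(\sqrt{1-\theta}\,z).$$

We must bound $\psi(1)-\psi(0)$.

Differentiating $H$ four times produces regular terms, and terms containing at most three derivatives of $\delta(y-y_0)$. Convolving with the Gaussian, whose two components are independent, gives

$$|\partial^4H_\theta(z)|\le\Pi\,(1+|z|)\big(1+\theta^{-2}e^{-(y-y_0)^2/4\theta}\big).$$

Let $\phi_i$ denote $H_\theta(\sqrt{1-\theta}\,z)$ as a function of $\xi_i\in[-1,1]$. Then

$$\psi'(\theta)=\frac1{2(1-\theta)}\sum_i\mathbb E\big[\phi_i''(\xi_i)-\xi_i\phi_i'(\xi_i)\big].$$

The average of the bracket over $\xi_i=\pm1$ is

$$\tfrac12[\phi_i''(1)+\phi_i''(-1)]-\tfrac12\int_{-1}^1\phi_i''.$$

This is a trapezoidal-rule error, bounded by $\frac13\sup|\phi_i''''|$.

For $1/N\le\theta\le1/2$, varying $\xi_i$ moves $y$ by at most $2L\sqrt\theta$. Summing (B3) over intervals of length $\sqrt\theta$ therefore yields

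$$|\psi'(\theta)|\le\Pi\,\theta^{-3/2}\sum_i|z_i|^4 .$$

For $\theta>1/2$ the same bound is immediate. Its integral over $[1/N,1]$ is bounded by the right-hand side of (B2).

It remains to compare $\psi(1/N)$ with $\psi(0)$. The factor $F$ changes by at most $\Pi N^{-1/2}$ in mean. Since $|y|\le\sqrt N$, the indicator can change only if $|y-y_0|\le N^{-1/2}(1+|y^{\rm G}|)$. By (B3), this also contributes at most $\Pi N^{-1/2}$. This proves (B2).

In Step 3 of Section 4 we take $v_i=(B_i,J_i'(t_1),J_i'(t_2),\dots)$, over the times involved. By (B1), both $\sum|v_i|^2$ and $N\sum|v_i|^4$ are $\mathcal O(1)$. Averaging a summand over $T$ gives an expression $F_1+\tau(y)F_2$, and (B2) applies to each term. The error is $\mathcal O(N^{-1/2})$, as required.

## References

1. H.C. Rae, P. Sollich and A.C.C. Coolen, *On-line learning with restricted training sets: an exactly solvable case*, arXiv:cond-mat/9811231.
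2. A.C.C. Coolen and D. Saad, *Dynamics of learning with restricted training sets*, Phys. Rev. E 62 (2000) 5444.
3. J.A.F. Heimel and A.C.C. Coolen, *Supervised learning with restricted training sets: a generating functional analysis*, arXiv:cond-mat/0102272.
4. P. Luo and K.Y.M. Wong, *Dynamical and stationary properties of on-line learning from finite training sets*, arXiv:cond-mat/0208578.
5. M. Celentano, C. Cheng and A. Montanari, *The high-dimensional asymptotics of first order methods with random data*, arXiv:2112.07572.
6. C. Gerbelot, E. Troiani, F. Mignacco, F. Krzakala and L. Zdeborová, *Rigorous dynamical mean-field theory for stochastic gradient descent methods*, SIAM J. Math. Data Sci. 6 (2024).
7. Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborová, *Rigorous asymptotics for first-order algorithms through the dynamical cavity method*, arXiv:2603.14573.
8. Q. Han, *Entrywise dynamics and universality of general first order methods*, arXiv:2406.19061.
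9. G. Reeves, *Dimension-free bounds for generalized first-order methods via Gaussian coupling*, arXiv:2508.10782.
10. C. Paquette, E. Paquette, B. Adlam and J. Pennington, *Homogenization of SGD in high-dimensions: exact dynamics and generalization properties*, arXiv:2205.07069.
11. C. De Sa, T.D. Ahle, Y. Bulatov and C. Ré, *Stochastic optimization under power-law spectra: tight bounds and shuffling analysis*, arXiv:2609.36271.
12. Z. Fan and L. Wang, *High-dimensional learning dynamics of multi-pass stochastic gradient descent in multi-index models*, arXiv:2601.21093.
13. V. Feldman and J. Vondrák, *Generalization bounds for uniformly stable algorithms*, NeurIPS 2018.
14. V. Bentkus, *A Lyapunov-type bound in $\mathbb R^d$*, Theory Probab. Appl. 49 (2005) 311.
15. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, arXiv:1011.3027.
16. F. Götze, *On the rate of convergence in the multivariate CLT*, Ann. Probab. 19 (1991) 724.
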